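# A Cubical Language for Exact Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present KTT, a Cartesian cubical type theory in which every type, universes included, is a set. KTT extends intensional Martin-Löf type theory with function extensionality, uniqueness of identity proofs, propositional extensionality, function comprehension and effective quotients, all of which compute. Using Artin gluing, we prove normalization, and hence canonicity and decidability of type checking. KTT proves the same statements as extensional type theory with quotients and propositional extensionality, and its universes may be read as Grothendieck universes. Identity proofs in KTT are unique up to a path. We show that this cannot be improved: no consistent type theory with canonicity and decidable judgmental equality has both judgmentally unique identity proofs and effective quotients.

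## 1. Introduction

Whoever divides a set by an equivalence relation expects to get the relation back. Mathematicians also expect that a uniquely satisfiable specification defines a function, that pointwise equal functions are equal, and that two things are equal in at most one way. Implementors have expectations of their own: a machine should be able to check a proof, and a closed term of type $\mathbb N$ should be equal to a numeral. Hofmann's thesis [Hof95] asked how far one type theory can satisfy both parties.

### 1.1. Extensional concepts in type theory

We write UIP for uniqueness of identity proofs. A type is a *(weak) proposition* when any two of its elements can be identified, and a *strict proposition* when any two are judgmentally equal. UIP is *judgmental* when identity types are strict propositions.

**1.1.1. Reflection and axioms.** Extensional type theory accommodates all of the mathematician's principles, but its judgments are undecidable. Postulating the principles in intensional type theory yields the same theorems [Hof95, WST19], but loses canonicity. Danielsson [Dan26] shows that certain postulates do not obstruct evaluation, provided that they are used only in erased positions.

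**1.1.2. Setoids.** One can instead interpret extensional concepts in setoids [Hof95, Alt99]. Recent constructions handle proof-relevant setoids together with universes of codes [Puj25, Pit26]. These are models, and they do not supply a calculus with its own normalization theorem.

**1.1.3. Observational type theory and XTT.** Observational type theory [AMS07] combines function extensionality with judgmental UIP, and Pujet and Tabareau [PT22] proved normalization for a version of it. Sterling, Angiuli and Gratzer [SAG22] reconstructed it cubically as XTT and proved canonicity.

They also explained why such theories are unsuited to general mathematics [SAG22, §8]. First, their type constructors are provably injective, which is false in the usual universes of sets. Second, function comprehension holds only for weak propositions, whereas quotients are effective only for strict ones. They show that the evident repair of the second defect implies equality reflection, and leave open whether another repair exists. More recently, Felicissimo et al. [FLPTTW26] added strict accessibility predicates to observational type theory. They use two theories, one decidable and one in which accessibility unfolds judgmentally.

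**1.1.4. Cubical type theory.** Univalent cubical type theories [CCHM18, ABCFHL21] support effective quotients [CHM18], and canonicity and normalization are known for their core [Hub19, SA21]. They refute UIP, and so have no interpretation in sets, although sets can be modeled inside univalent foundations [GGMS24]. Removing univalence and making UIP compute is an ongoing project. Tan [Tan25] gives computation rules for UIP at products, sums, coproducts and paths, leaving canonicity and normalization to future work. Propositional extensionality has been given a computation rule in higher-order minimal logic [ABC16].

**1.1.5. Our contribution: KTT.** We remove both obstacles identified in [SAG22], and prove that the price we pay is unavoidable.

**Theorem A.** *There is an extension KTT of intensional Martin-Löf type theory, given by finitely many rule schemes indexed by universe levels, with the following properties.*

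1. *It proves function extensionality, UIP for all types including universes, extensionality for weak propositions, function comprehension, and effectivity of proposition-valued equivalence relations (Theorem 2.11).*
2. *It has unique normal forms, canonicity, decidable judgmental equality and decidable type checking (Theorems 6.2–6.4).*
3. *It proves the same statements as extensional type theory with quotients and propositional extensionality, and it has a model in sets with Grothendieck universes (Theorems 7.1 and 7.2).*

**Theorem B** (Theorem 8.2). *No consistent type theory containing arithmetic has judgmental UIP, effective quotients, canonicity and decidable judgmental equality.*

To our knowledge, KTT is the first finitely presented theory with the properties in Theorem A. Theorem B answers the question left open in [SAG22], whatever rules one might propose.

Two choices make KTT work. The first concerns universes. Composition and UIP in a universe compute only once the *entire* line of types is headed by a constructor. Thus we never have to extract a path between domains from a path between function types. The second concerns propositions. Univalence is confined to a type $\Omega$ whose decoding $\mathsf{Prf}$ is itself a constructor of the universe. Thus no path in a universe changes the head of a type.

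### 1.2. Metatheory

**1.2.1. Artin gluing.** We prove normalization by proof-relevant computability in the manner of Coquand [Coq19]. Cubical neutral terms are not stable under substitution of dimensions. Following Sterling and Angiuli [SA21], we therefore *stabilize* them with computability data wherever they cease to be neutral.

**1.2.2. Our contribution.** Our reification maps need not be natural, and a stabilized neutral records a separate neutral form at each of its restrictions. As a result, we never compute the locus on which a term becomes reducible. A single recursion lemma (Lemma 5.2) then interprets all the computing operators, including those that inspect a whole system of lines.

## 2. KTT: a cubical language for sets

We give the rules informally. Officially, KTT is the generalized algebraic theory [Car86] obtained by making contexts and substitutions explicit. Its initial model consists of the well-typed terms modulo judgmental equality $\equiv$. Raw terms are *fully annotated*: each operator carries all its arguments, including those that we omit. Only case splits carry no type.

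### 2.1. Judgmental structure

Contexts are extended by variables $x:A$, dimensions $i:\mathbb I$, and formulas. A dimension $r,s,t$ is $0$, $1$ or a variable. Formulas are generated by $r=s$, $\wedge$, $\vee$ and $\forall i$, with their usual rules [SA21]:

- The formula $r=s$ is true iff $r\equiv s$, and interderivable formulas are equal.
- We put $\top:=(0=0)$, $\bot:=(0=1)$ and $\partial r:=(r=0\vee r=1)$.
- The quantifier commutes with $\vee$, and $\forall i.(i=r)$ is $\bot$ for $r$ independent of $i$.
- Truth, types and terms admit case splits $[\varphi\mapsto a\mid\psi\mapsto b]$ on true disjunctions, and the empty split on $\bot$, with $\beta$ and $\eta$ laws.

We write $a:A\,[\varphi\mapsto b]$ for the *boundary constraint* that $a\equiv b$ under $\varphi$.

Every type has a level $\ell$. The types of level $\ell$ are the elements of $\mathsf U_\ell$, through an isomorphism that we leave silent.

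### 2.2. Connectives

The type formers $c$, which are the *constructors* of the universes, are as follows.

| $c$ | $\mathrm{Args}_c$ | level |
|---|---|---|
| $\Pi,\ \Sigma$ | $(A:\mathsf U_\ell)\times(A\to\mathsf U_m)$ | $\max(\ell,m)$ |
| $\mathsf{Path},\ \mathsf{Id}$ | $(A:\mathsf U_\ell)\times A\times A$ | $\ell$ |
| $\mathsf Q$ | $(A:\mathsf U_\ell)\times(A\to A\to\mathsf U_\ell)$ | $\ell$ |
| $\mathsf{Prf}$ | $\Omega_\ell$ | $\ell$ |
| $\mathbb N$ | none | $0$ |
| $\mathsf U_\ell,\ \Omega_\ell$ | none | $\ell+1$ |

A family is officially an argument that binds variables, and we convert freely between such arguments and functions. The types $\Pi$ and $\Sigma$ have $\beta$ and $\eta$ laws. So does $\mathsf{Path}(A,a,b)$, whose elements are lines $\lambda i.p$ from $a$ to $b$. The type $\mathbb N$ has constructors $\mathsf{zero}$ and $\mathsf{suc}$, with $\mathrm{Args}_{\mathsf{suc}}=\mathbb N$, and the usual eliminator $\mathsf{ind}_{\mathbb N}$. We put $\mathsf{isProp}\,A:=(x\,y:A)\to\mathsf{Path}(A,x,y)$.

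**Specification 2.1** (Identity types, after [Swa16, CCHM18]). Given $p:\mathsf{Path}(A,a,b)$ and a formula $\psi$ under which $p\,i\equiv a$ for all $i$, we have $\langle p,\psi\rangle:\mathsf{Id}(A,a,b)$. Reflexivity is $\langle\lambda\_.a,\top\rangle$.

**Specification 2.2** (Propositions). Let $A:\mathsf U_\ell$ and $h:\mathsf{isProp}\,A$. Under $\varphi$, let $P:\Omega_\ell$, $f:\mathsf{Prf}\,P\to A$ and $g:A\to\mathsf{Prf}\,P$. Then
$$G:=\mathsf{glue}(A,h;\varphi\mapsto P,f,g):\Omega_\ell\,[\varphi\mapsto P].$$
The elements of $\mathsf{Prf}\,G$ follow the rules for Glue types [CCHM18]. For $p:\mathsf{Prf}\,P$ under $\varphi$, for $a:A\,[\varphi\mapsto f\,p]$, and for $x:\mathsf{Prf}\,G$, we have
$$\mathsf{in}(a;\varphi\mapsto p):\mathsf{Prf}\,G\,[\varphi\mapsto p],\qquad \mathsf{out}\,x:A\,[\varphi\mapsto f\,x],$$
with $\mathsf{out}(\mathsf{in}(a;\varphi\mapsto p))\equiv a$ and $x\equiv\mathsf{in}(\mathsf{out}\,x;\varphi\mapsto x)$.

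For every $P:\Omega_\ell$, every $x:\mathsf{Prf}\,P$, and every $y:\mathsf{Prf}\,P$ defined under $\psi$, there is moreover an *adjustment*
$$\mathsf{adj}_P(x;\psi\mapsto y):\mathsf{Prf}\,P\,[\psi\mapsto y].$$

Adjustment gives $\mathsf{irr}_P:=\lambda x\,y\,i.\,\mathsf{adj}_P(x;[i=0\mapsto x\mid i=1\mapsto y])$ of type $\mathsf{isProp}(\mathsf{Prf}\,P)$. Taking $\varphi=\bot$ gives a code $\ulcorner A\urcorner:\Omega_\ell$ for every proposition $A$, with $\mathsf{Prf}\ulcorner A\urcorner\cong A$.

**Specification 2.3** (Quotients). The type $Q:=\mathsf Q(A,R)$ has elements $[a]$ for $a:A$. For $e:R\,a\,b$, and for a line $k.p$ in $Q$ with both ends $x$, it has elements
$$\mathsf{eq}(a,b,e,t):Q\,\big[t=0\mapsto[a]\mid t=1\mapsto[b]\big],$$
$$\mathsf{sq}(x,k.p,t,t'):Q\,\big[t=0\mapsto p(t')\mid t=1\vee\partial t'\mapsto x\big].$$

### 2.3. Coercion and composition

Every type supports the Cartesian Kan operations [ABCFHL21]. For $a:A(r)$, and for $u:A$ defined under $i:\mathbb I$ and $i=r\vee\varphi$, we have
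$$\mathsf{coe}^{r\to s}_{i.A}\,a:A(s)\,[r=s\mapsto a],\qquad \mathsf{hcom}^{r\to s}_{A,\varphi}(i.u):A\,[r=s\vee\varphi\mapsto u(s)].$$
We call $u(r)$ the *cap*. We define heterogeneous composition, and adjustment in a type with $h:\mathsf{isProp}\,A$, by
$$\mathsf{com}^{r\to s}_{i.A,\varphi}(i.u):=\mathsf{hcom}^{r\to s}_{A(s),\varphi}(i.\mathsf{coe}^{i\to s}_{i.A}u),$$
$$\mathsf{adj}_h(a;\psi\mapsto b):=\mathsf{hcom}^{0\to1}_{A,\psi}(i.[i=0\mapsto a\mid\psi\mapsto h\,a\,b\,i]).$$

**Specification 2.4** (Kan operations). Omitted annotations are $r\to s$ and $\varphi$. For the standard connectives:

$$\begin{aligned}
\mathsf{coe}_{i.\Pi(A,B)}f&\equiv\lambda x.\,\mathsf{coe}_{i.B(\tilde x\,i)}(f(\tilde x\,r)), &&\tilde x\,j:=\mathsf{coe}^{s\to j}_{i.A}x,\\
\mathsf{hcom}_{\Pi(A,B)}(i.f)&\equiv\lambda x.\,\mathsf{hcom}_{B\,x}(i.f\,x),\\
\mathsf{coe}_{i.\Sigma(A,B)}z&\equiv(\tilde a\,s,\ \mathsf{coe}_{i.B(\tilde a\,i)}z.2), &&\tilde a\,j:=\mathsf{coe}^{r\to j}_{i.A}z.1,\\
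\mathsf{hcom}_{\Sigma(A,B)}(i.z)&\equiv(\bar a\,s,\ \mathsf{com}_{i.B(\bar a\,i)}(i.z.2)), &&\bar a\,j:=\mathsf{hcom}^{r\to j}_{A}(i.z.1),
\end{aligned}$$

$$\begin{aligned}
\mathsf{coe}_{i.\mathsf{Path}(A,a,b)}p&\equiv\lambda j.\,\mathsf{com}_{i.A,\partial j}(i.[i=r\mapsto p\,j\mid j=0\mapsto a\mid j=1\mapsto b]),\\
\mathsf{hcom}_{\mathsf{Path}(A,a,b)}(i.p)&\equiv\lambda j.\,\mathsf{hcom}_{A,\varphi\vee\partial j}(i.[i=r\vee\varphi\mapsto p\,j\mid j=0\mapsto a\mid j=1\mapsto b]),\\
\mathsf{coe}_{i.\mathsf{Id}(A,a,b)}\langle p,\psi\rangle&\equiv\langle\mathsf{coe}_{i.\mathsf{Path}(A,a,b)}p,\ r=s\wedge\psi\rangle,\\
\mathsf{hcom}_{\mathsf{Id}(A,a,b)}(i.\langle p,\psi\rangle)&\equiv\langle\mathsf{hcom}_{\mathsf{Path}(A,a,b)}(i.p),\ (r=s\vee\varphi)\wedge\psi(s)\rangle.
\end{aligned}$$

Coercion in $\mathbb N$, $\mathsf U_\ell$ and $\Omega_\ell$ is the identity. For each constructor $c$ of $D\in\{\mathbb N,\mathsf U_\ell\}$,
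$$\mathsf{hcom}_D(i.c(v))\equiv c(\mathsf{hcom}_{\mathrm{Args}_c}(i.v)),\tag{1}$$
where the right side is just $c$ if there are no arguments.

In a quotient, $\mathsf{hcom}$ has no computation rule and counts as a constructor. Write $T$ for $\mathsf{coe}_{i.\mathsf Q(A,R)}$, and put $\tilde a\,j:=\mathsf{coe}^{r\to j}_{i.A}a$, and likewise $\tilde b$. Then
$$\begin{aligned}
T[a]&\equiv[\tilde a\,s],&
T\,\mathsf{eq}(a,b,e,t)&\equiv\mathsf{eq}(\tilde a\,s,\tilde b\,s,\mathsf{coe}_{i.R(\tilde a\,i)(\tilde b\,i)}e,t),\\
T\,\mathsf{sq}(x,k.p,t,t')&\equiv\mathsf{sq}(Tx,k.Tp,t,t'),&
T\,\mathsf{hcom}^{t\to t'}_{\psi}(j.u)&\equiv\mathsf{hcom}^{t\to t'}_{\psi}(j.Tu).
\end{aligned}$$

For propositions, we have
$$\begin{aligned}
\mathsf{hcom}_{\mathsf{Prf}\,P}(i.u)&\equiv\mathsf{adj}_P(u(r);\ r=s\vee\varphi\mapsto u(s)),\\
\mathsf{hcom}_{\Omega_\ell}(i.u)&\equiv\mathsf{glue}(\mathsf{Prf}\,u(r),\mathsf{irr}_{u(r)};\ r=s\vee\varphi\mapsto u(s),f,g).
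\end{aligned}$$
Here $f$ and $g$ are identities under $r=s$. Under $\varphi$ they are $\mathsf{coe}^{s\to r}_{i.\mathsf{Prf}\,u}$ and $\mathsf{coe}^{r\to s}_{i.\mathsf{Prf}\,u}$.

Finally, let $G=\mathsf{glue}(A,h;\varphi\mapsto P,f,g)$. In the second rule below, all its arguments may depend on $i$, and a subscript $s$ substitutes $s$ for $i$.
$$\begin{aligned}
\mathsf{adj}_G(x;\psi\mapsto y)&\equiv\mathsf{in}\big(\mathsf{adj}_h(\mathsf{out}\,x;[\psi\mapsto\mathsf{out}\,y\mid\varphi\mapsto f\,p]);\ \varphi\mapsto p\big),\\
\mathsf{coe}_{i.\mathsf{Prf}\,G}\,x&\equiv\mathsf{adj}_{G_s}\big(x';[r=s\mapsto x\mid\forall i.\varphi\mapsto\mathsf{coe}_{i.\mathsf{Prf}\,P}\,x]\big),
\end{aligned}$$
where
$$p:=\mathsf{adj}_P(x;\psi\mapsto y),\quad a:=\mathsf{coe}_{i.A}(\mathsf{out}\,x),\quad x':=\mathsf{in}\big(\mathsf{adj}_{h_s}(a;\varphi_s\mapsto f_s(g_s\,a));\ \varphi_s\mapsto g_s\,a\big).$$

**Specification 2.5** (Identity elimination). Let $C:(b:A)\to\mathsf{Id}(A,a,b)\to\mathsf U_m$, and let $d$ be an element of $C$ at reflexivity. There is an eliminator $\mathsf J(C,d,x):C\,b\,x$ with
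$$\mathsf J(C,d,\langle p,\psi\rangle)\equiv\mathsf{com}^{0\to1}_{i.C\,(q(i,1))\,\langle\lambda j.q(i,j),\,\psi\vee i=0\rangle,\ \psi}(i.d),$$
$$q(i,j):=\mathsf{hcom}^{0\to j}_{A,\psi\vee\partial i}(k.[k=0\vee\psi\vee i=0\mapsto a\mid i=1\mapsto p\,k]).$$
At reflexivity $\psi$ is true, so $\mathsf J$ computes to $d$ judgmentally.

The same square $q$ gives induction for paths, with its computation law up to a path. It also gives their groupoid laws [ABCFHL21].

### 2.4. Uniqueness of identity proofs

Let $\mathcal K(A,a)$ be the type $(p:\mathsf{Path}(A,a,a))\to\mathsf{Path}(\mathsf{Path}(A,a,a),p,\lambda\_.a)$.

**Lemma 2.6.** *The rules given so far yield schematic terms witnessing the following.*

1. *If $A$ is a proposition, then $\mathcal K(A,a)$.*
2. *If $\mathcal K(A,a)$, then $\mathsf{Path}(A,a,b)$ and $\mathsf{Id}(A,a,b)$ are propositions.*
3. *If $\mathcal K(B\,x,f\,x)$ for all $x$, then $\mathcal K(\Pi(A,B),f)$.*
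4. *If $\mathcal K(A,a)$ and $\mathcal K(B\,a,b)$, then $\mathcal K(\Sigma(A,B),(a,b))$.*
5. *If $\mathsf{Prf}\,P\leftrightarrow\mathsf{Prf}\,P'$, then $\mathsf{Path}(\Omega_\ell,P,P')$. Moreover $\mathcal K(\Omega_\ell,P)$.*

*Proof.* (1) Take $\lambda p\,j\,k.\,\mathsf{adj}_h(a;[j=0\mapsto p\,k\mid j=1\vee\partial k\mapsto a])$.

(2) For paths, use induction on one of the two paths. The map $p\mapsto\langle p,\bot\rangle$ exhibits $\mathsf{Id}$ as a retract of $\mathsf{Path}$. Indeed, $\mathsf J$ defines the section and reduces the required homotopy to $\lambda i.\langle\lambda\_.a,i=1\rangle$.

(3) From the hypothesis $\kappa$, take $\lambda p\,j\,k\,x.\,\kappa\,x\,(\lambda k.p\,k\,x)\,j\,k$.

(4) Given a loop $p$, the first hypothesis gives a square $S$ contracting $\lambda k.(p\,k).1$. Put
$$d(j,k):=\mathsf{com}^{0\to j}_{i.B(S\,i\,k),\,\partial k}(i.[i=0\mapsto(p\,k).2\mid\partial k\mapsto b]).$$
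Then $\lambda j\,k.(S\,j\,k,d(j,k))$ joins $p$ to $\lambda k.(a,d(1,k))$. The second hypothesis contracts this loop.

(5) Given $f$ and $g$, take
$$\lambda i.\,\mathsf{glue}(\mathsf{Prf}\,P',\mathsf{irr}_{P'};[i=0\mapsto P,f,g\mid i=1\mapsto P',\mathrm{id},\mathrm{id}]).$$
Coercion gives the converse implication, and $\mathsf{Prf}\,P\leftrightarrow\mathsf{Prf}\,P'$ is a proposition. So every path type of $\Omega_\ell$ has an endomap that is constant up to paths, and Hedberg's argument gives $\mathcal K$ [KECA17]. ∎

**Specification 2.7** (UIP). For every type $A$ and all $a:A$ there is an operator $\mathsf K_A(a,p)$, such that $\lambda p.\mathsf K_A(a,p):\mathcal K(A,a)$. It computes as follows.

- At $\Pi$, $\Sigma$, $\mathsf{Path}$, $\mathsf{Id}$, $\mathsf{Prf}$ and $\Omega_\ell$, it equals the term obtained from Lemma 2.6. The hypotheses of parts (2)–(4) are supplied by $\mathsf K$ at the component types. Rules of this kind are proposed in [Tan25].
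- At a quotient, $\mathsf K(x,p)\equiv\lambda j\,k.\,\mathsf{sq}(x,k.p\,k,j,k)$.
- For each constructor $c$ of $D\in\{\mathbb N,\mathsf U_\ell\}$ and each loop $q$ at $v:\mathrm{Args}_c$,
$$\mathsf K_D(c(v),\lambda i.c(q\,i))\equiv\lambda j\,i.\,c(\mathsf K_{\mathrm{Args}_c}(v,q)\,j\,i).\tag{2}$$

As in (1), a constructor without arguments gives the constant square.

**Remark 2.8.** In (1) and (2), we may expand the operation at $\mathrm{Args}_c$ by the rules for $\Sigma$ and $\Pi$ until it reaches the components. For example, with $\bar A\,j:=\mathsf{hcom}^{r\to j}_{\mathsf U}(i.A)$,
$$\mathsf{hcom}_{\mathsf U}(i.\Pi(A,B))\equiv\Pi\big(\bar A\,s,\ \lambda x.\,\mathsf{hcom}_{\mathsf U}(i.B(\mathsf{coe}^{s\to i}_{j.\bar A\,j}x))\big).$$
The recursive calls have caps $A(r)$ and $B(r)(\ldots)$, which are components of the original cap. Likewise, the expansion of (2) for $\Pi(A,B)$ calls $\mathsf K_{\mathsf U}$ only at the base points $A$ and $B\,x$. This is why Lemma 2.6 is stated for based loops.

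### 2.5. Elimination from quotients

**Lemma 2.9.** *Let $C(j,k)$ be a square of types, and let $b(j,k):C(j,k)$ be defined under $\partial j\vee\partial k$. There is a term $\mathsf{fill}(C,b;t,t'):C(t,t')\,[\partial t\vee\partial t'\mapsto b(t,t')]$.*

*Proof.* Put $b'(j,k):=\mathsf{coe}^{k\to t'}_{k.C(t,k)}\mathsf{coe}^{j\to t}_{j.C(j,k)}b(j,k)$. This is a hollow square in the single type $C(t,t')$. The type $L(j):=\mathsf{Path}(C(t,t'),b'(j,0),b'(j,1))$ is a proposition by $\mathsf K$. Let $h$ witness this for $L(t)$, and put $l_\varepsilon:=\lambda k.b'(\varepsilon,k)$. Take
$$\mathsf{adj}_h(\mathsf{coe}^{0\to t}_{j.L(j)}l_0;[t=0\mapsto l_0\mid t=1\mapsto l_1])\;t'.$$
Under $\partial t\vee\partial t'$ this is $b'(t,t')\equiv b(t,t')$. ∎

**Specification 2.10.** Let $C:\mathsf Q(A,R)\to\mathsf U_m$ and $d:(a:A)\to C[a]$. Let $l(a,b,e,i):C(\mathsf{eq}(a,b,e,i))$ be a line from $d\,a$ to $d\,b$. There is an eliminator $E(x):=\mathsf{ind}_{\mathsf Q}(C,d,l,x):C\,x$ with
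$$\begin{aligned}
E[a]&\equiv d\,a,\qquad E(\mathsf{eq}(a,b,e,t))\equiv l(a,b,e,t),\\
E(\mathsf{hcom}^{r\to s}_\varphi(i.u))&\equiv\mathsf{com}^{r\to s}_{j.C(\mathsf{hcom}^{r\to j}_\varphi(i.u)),\,\varphi}(i.E(u)),\\
E(\mathsf{sq}(x,k.p,t,t'))&\equiv\mathsf{fill}\big(C(\mathsf{sq}(x,k.p,j,k)),[j=0\mapsto E(p)\mid j=1\vee\partial k\mapsto E(x)];t,t'\big).
\end{aligned}$$

This completes the definition of KTT.

**Theorem 2.11.** *KTT proves function extensionality, UIP for every type, extensionality for $\Omega_\ell$, effectivity of quotients by proposition-valued equivalence relations, and function comprehension.*

*Proof.* Since $\mathsf{Path}$ and $\mathsf{Id}$ imply each other, we may use paths. Function extensionality is $\lambda h\,i\,x.\,h\,x\,i$. UIP and extensionality for $\Omega_\ell$ follow from $\mathsf K$ and Lemma 2.6.

For effectivity, fix $a$ and define $F:\mathsf Q(A,R)\to\Omega_\ell$ by $F[b]:=\ulcorner R\,a\,b\urcorner$. The required lines exist by symmetry, transitivity and Lemma 2.6(5). Coercion in $\mathsf{Prf}\circ F$ along a path from $[a]$ to $[b]$ takes the proof of $R\,a\,a$ to a proof of $R\,a\,b$.

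For function comprehension, let $\|X\|$ be the quotient of $X$ by the total relation $\lambda x\,y.\mathsf{Path}(X,x,x)$. When the motive of $\mathsf{ind}_{\mathsf Q}$ is a family of propositions, coercion and $\mathsf{adj}_h$ supply the lines $l$. Hence $\|X\|$ is a proposition and eliminates into all propositions. If a proposition $S\,x\,y$ holds for at most one $y$, then $(y:B)\times S\,x\,y$ is a proposition. Its truncation can therefore be removed, which turns a functional relation into a function. ∎

## 3. Syntactic preliminaries

### 3.1. Worlds and faces

**Definition 3.1.** A *world* is a context consisting of dimension variables $\Psi$ followed by term variables, taken up to judgmental equality. A morphism $\sigma:v\to w$ of worlds is a substitution that sends dimension variables to dimensions and term variables to term variables. This defines a countable category $\mathcal W$. We write $(w,i)$ for $w$ with a new dimension variable, and $x\sigma$ for restriction along $\sigma$.

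A *face* $\alpha$ of $w$ is an equivalence relation on $\Psi\cup\{0,1\}$ that separates $0$ from $1$. We also read $\alpha$ as a conjunction of equations. Replacing each variable by the constant in its class, or else by the first variable in its class, gives a world $w/\alpha$ and a map $w/\alpha\to w$. The *sieve of $\varphi$* consists of the $\sigma$ for which $\varphi\sigma$ is true.

**Lemma 3.2.**

1. *In a world, distinct dimensions are unequal and truth is decidable. The formula $\bot$ is not true, and a true disjunction has a true disjunct.*
2. *Every $\sigma:v\to w$ factors through a face of $w$ at which the same formulas are true. Every formula equals the disjunction of the faces at which it is true.*
3. *Terms in the context $(w,\varphi)$ correspond to compatible families of terms on the sieve of $\varphi$.*
4. *From any context one can compute finitely many substitutions from worlds that jointly detect truth and judgmental equality.*

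*Proof.* The rules eliminate quantifiers. Interpreting KTT in cubical sets, with all types and terms trivial, shows that a quantifier-free formula is true in a world only if it evaluates to true when $r=s$ is read as syntactic identity. The converse is clear, and (1) follows.

For (2), use the face that records which dimensions $\sigma$ identifies, and put the formula in disjunctive normal form.

The context $(w,\alpha)$ is isomorphic to $w/\alpha$, and the conjunction of two faces is a face or $\bot$. So (3) follows from (2) and the rules for splits. For (4), move the dimension variables to the front and split over the faces that satisfy all assumed formulas. ∎

### 3.2. Normal forms

The *introduction forms* are the type formers, the two $\lambda$-abstractions, pairs, $\mathsf{zero}$, $\mathsf{suc}$, $\langle-,-\rangle$, $\mathsf{glue}$, $\mathsf{in}$, $[-]$, $\mathsf{eq}$, $\mathsf{sq}$, and $\mathsf{hcom}$ at a quotient. An instance of an operator is *collapsed* if the formula in its boundary constraint is true. For path application $p\,r$, this formula is $\partial r$.

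**Definition 3.3.** We define the following classes of well-typed raw terms in worlds by simultaneous induction.

A *normal argument* is one of the following.

- A dimension.
- A formula written as the disjunction of all faces at which it is true, in a fixed order.
- A normal form in the world extended by the variables that the argument binds.
- For an argument that assumes a formula $\chi$: a split with one branch for each face of the extended world at which $\chi$ is true, in a fixed order. Each branch is a normal form in the world of its face.

A *normal form* is an uncollapsed introduction form with normal arguments, or a neutral form of positive type. A type is *positive* if it equals $\mathbb N$, $\mathsf U_\ell$, $\Omega_\ell$, an identity type, a quotient, a neutral form $n$, or $\mathsf{Prf}\,n$ with $n$ neutral.

A *neutral form* is a variable or an uncollapsed term of one of the following kinds.

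- **(N1)** An application, projection, path application or $\mathsf{out}$, whose principal argument is neutral and whose other arguments are normal.
- **(N2)** One of the following, with normal arguments:
  - $\mathsf{ind}_{\mathbb N}$, $\mathsf J$ or $\mathsf{ind}_{\mathsf Q}$ of a neutral scrutinee;
  - $\mathsf{adj}_n$, or $\mathsf{coe}$, $\mathsf{hcom}$ or $\mathsf K$ at a type $n$, with $n$ neutral;
  - $\mathsf{coe}$ along $\mathsf{Prf}\,n$, or $\mathsf{coe}$ of $n$ along $\mathsf{Id}$ or $\mathsf Q$, with $n$ neutral;
  - $\mathsf{hcom}$ at $\mathbb N$, $\mathsf U_\ell$ or $\mathsf{Id}$ with at least one neutral branch;
  - $\mathsf K$ at $\mathbb N$ or $\mathsf U_\ell$ of a loop $\lambda i.n$, with $n$ neutral.

**Lemma 3.4.** *There is no neutral form in a world without term variables.*

*Proof.* A neutral form other than a variable has a proper neutral subterm in a world with the same term variables. ∎

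## 4. Cubical computability structures

We work in ZFC with inaccessible cardinals $\kappa_0<\kappa_1<\cdots$. Presheaves are on $\mathcal W$.

### 4.1. Codes, values and stabilized neutrals

For each level $\ell$ we construct a presheaf $\mathcal U_\ell$ of *codes*. For each code $\mathbf A\in\mathcal U_\ell(w)$ we construct a set $\mathrm{El}(\mathbf A)$ of *values*, with functorial restrictions $\mathrm{El}(\mathbf A)\to\mathrm{El}(\mathbf A\sigma)$. A code has an underlying type $|\mathbf A|$, and a value has an underlying term $|\mathbf a|:|\mathbf A|$. These are taken up to $\equiv$ and commute with restriction.

**Definition 4.1.** A *stabilized neutral* $\nu$ at $\mathbf A$ consists of a term $|\nu|:|\mathbf A|$ and an *entry* $\nu(\sigma)$ for every $\sigma:v\to w$. Each entry is either a value in $\mathrm{El}(\mathbf A\sigma)$ lying over $|\nu|\sigma$, or a neutral form in $v$ equal to $|\nu|\sigma$. If $\nu(\sigma)$ is a value, we require $\nu(\sigma\tau)=\nu(\sigma)\tau$ for all $\tau$.

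Restriction is given by $(\nu\sigma)(\tau):=\nu(\sigma\tau)$. We call $\nu$ *proper* if $\nu(\mathrm{id})$ is a neutral form. The same definition applies to any presheaf lying over terms.

**Specification 4.2.** Codes and values are to carry two operations.

- *Reification* gives normal forms ${\downarrow}\mathbf A\equiv|\mathbf A|$ and ${\downarrow}\mathbf a\equiv|\mathbf a|$. It need not commute with restriction.
- *Reflection* is a natural map from stabilized neutrals to values, with $|{\uparrow}\nu|=|\nu|$. It satisfies the *unit law*: ${\uparrow}\nu=\nu(\mathrm{id})$ when $\nu$ is not proper.

A variable $x$ determines the *generic value* ${\uparrow}(\sigma\mapsto x\sigma)$.

**Definition 4.3.** A *tuple* $\mathbf d$ for an operator at $w$ supplies its arguments as follows.

- Dimensions and formulas are given syntactically, types by codes, and terms by values.
- An argument binding $i$ is an argument at $(w,i)$.
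- An argument binding $x:\mathbf A$ is a syntactic argument $x.b$ together with a natural function. This function sends $\sigma$ and $\mathbf a\in\mathrm{El}(\mathbf A\sigma)$ to an argument lying over $b[\sigma,|\mathbf a|]$.
- An argument assuming $\chi$ is a compatible family on the sieve of $\chi$.

The equations among the operator's premises must hold between values.

By Lemma 3.2(3), a tuple has underlying syntactic arguments $|\mathbf d|$. We obtain normal arguments ${\downarrow}\mathbf d\equiv|\mathbf d|$ by evaluating binders at generic values, evaluating families at faces, and reifying.

### 4.2. Inductive presheaves

**Construction 4.4.** Fix a list of introduction forms. The *inductive presheaf* $X$ that they generate is the union of increasing stages $X^\xi$, with $X^0$ empty and unions at limits. The stage $X^{\xi+1}$ consists of two kinds of formal expressions:

- $o(\mathbf d)$, where $o$ is on the list and is uncollapsed at $\mathbf d$, and the recursive arguments lie in $X^\xi$;
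- $\mathsf{ne}(\nu)$, where $\nu$ is proper and the values among its entries lie in $X^\xi$.

We extend this notation in two ways. A collapsed $o(\mathbf d)$ denotes the value prescribed by its boundary constraint. For $\nu$ not proper, $\mathsf{ne}(\nu)$ denotes $\nu(\mathrm{id})$. With these conventions, put
$$o(\mathbf d)\sigma:=o(\mathbf d\sigma),\qquad\mathsf{ne}(\nu)\sigma:=\mathsf{ne}(\nu\sigma),\qquad{\uparrow}\nu:=\mathsf{ne}(\nu).$$
On formal expressions, put ${\downarrow}o(\mathbf d):=o({\downarrow}\mathbf d)$ and ${\downarrow}\mathsf{ne}(\nu):=\nu(\mathrm{id})$. The underlying terms are $o(|\mathbf d|)$ and $|\nu|$.

Restriction is functorial because boundary values are natural and collapse persists under restriction. Each stage is a subpresheaf. The *stage of an element* is the least one containing it. A formal expression that collapses under restriction becomes an element of smaller stage, with one exception: $\mathsf{eq}$ collapses to $[\mathbf a]$ or $[\mathbf b]$, of the same stage.

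### 4.3. The universes

**Construction 4.5.** We proceed by induction on $\ell$. Let $\mathcal U_\ell$ and $\mathcal P_\ell$ be the simultaneous inductive presheaves generated by the type formers of level $\ell$ and by $\mathsf{glue}$, respectively. We make two conventions about stages. The code $\mathsf{Id}(\mathbf A,\mathbf a,\mathbf b)$ enters only after $\mathsf{Path}(\mathbf A,\mathbf a,\mathbf b)$. A glue expression enters only after the codes for the types of its arguments $h$, $f$ and $g$.

As each code enters, we define its values, reification and reflection from those of earlier codes. There are three cases.

*Inductive codes.* The values of $\mathsf U_{\ell-1}$ and $\Omega_{\ell-1}$ are $\mathcal U_{\ell-1}$ and $\mathcal P_{\ell-1}$. The values of $\mathbb N$, $\mathsf{Id}(\mathbf A,\mathbf a,\mathbf b)$ and $\mathsf Q(\mathbf A,\mathbf R)$ are the inductive presheaves generated by their introduction forms.

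*Negative codes.* These are $\Pi$, $\Sigma$, $\mathsf{Path}$, and $\mathsf{Prf}\,\mathbf G$ with $\mathbf G$ an uncollapsed glue expression. A value is a tuple $\mathbf d$ for the introduction form $o$, with type parameters given by the code. It reifies to $o({\downarrow}\mathbf d)$. Thus a value of $\mathsf{Prf}\,\mathbf G$ is a pair $(\mathbf a,\mathbf p)$ with $\mathbf a\sigma=\mathbf f(\mathbf p(\sigma))$ on the sieve of $\varphi$. Its restriction along $\sigma$ in that sieve is defined to be $\mathbf p(\sigma)$.

The eliminations are evaluation and projection. When $\mathbf G$ is collapsed, $\mathsf{in}$ and $\mathsf{out}$ are given by their boundary constraints. The $\beta$, $\eta$ and boundary laws then hold on the nose.

For an elimination $e$, let $\nu\cdot e$ have the following entry at $\sigma$.

- If $e$ is collapsed at $\sigma$, the entry is its boundary value.
- Otherwise, if $\nu(\sigma)$ is a value, the entry is $e$ applied to that value.
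- Otherwise, the entry is the (N1) form that applies $e$ to $\nu(\sigma)$, with the other arguments reified.

Reflection is defined by
$$\begin{aligned}
\Pi:&\quad({\uparrow}\nu)(\sigma,\mathbf a):={\uparrow}(\nu\sigma\cdot\mathsf{app}\,\mathbf a),\\
\Sigma:&\quad{\uparrow}\nu:=({\uparrow}(\nu\cdot\mathsf{fst}),\ {\uparrow}(\nu\cdot\mathsf{snd})),\\
\mathsf{Path}:&\quad({\uparrow}\nu)(i):={\uparrow}(\nu\cdot\mathsf{app}\,i)\quad\text{at }(w,i),\\
\mathsf{Prf}\,\mathbf G:&\quad{\uparrow}\nu:=({\uparrow}(\nu\cdot\mathsf{out}),\ \mathbf p),\quad\mathbf p(\sigma):={\uparrow}(\nu\sigma).
\end{aligned}$$
In the last line, the boundary value of $\mathsf{out}$ at $\sigma$ is $\mathbf f(\mathbf p(\sigma))$.

*Opaque codes.* These are $\mathbf X=\mathsf{ne}(\nu)$ and $\mathbf X=\mathsf{Prf}(\mathsf{ne}(\nu))$ with $\nu$ proper. Let $S$ be the sieve on which $\nu$ has values. For $\sigma\in S$, the code $\mathbf X\sigma$ has smaller stage.

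A value $\mathbf y$ of $\mathbf X$ is a term $|\mathbf y|$ together with entries $\mathbf y(\sigma)$ lying over $|\mathbf y|\sigma$. On $S$ the entries are a compatible family of values, and off $S$ they are neutral forms. Restriction along $\sigma\in S$ gives $\mathbf y(\sigma)$, and restriction along any other $\sigma$ reindexes the entries. Put ${\downarrow}\mathbf y:=\mathbf y(\mathrm{id})$ and
$$({\uparrow}\mu)(\sigma):=\begin{cases}{\uparrow}(\mu\sigma)&\text{if }\sigma\in S,\\ \mu(\sigma)&\text{if }\sigma\notin S\text{ and }\mu(\sigma)\text{ is a neutral form},\\ {\downarrow}\mu(\sigma)&\text{otherwise.}\end{cases}$$

**Lemma 4.6.** *Construction 4.5 stabilizes and satisfies Specification 4.2. At an inductive or opaque code, ${\downarrow}{\uparrow}\nu=\nu(\mathrm{id})$ for every proper $\nu$.*

*Proof.* Since $\mathcal W$ is countable, the presheaves for $\mathbb N$, $\mathsf{Id}$ and $\mathsf Q$ stabilize at $\omega_1$. By induction, each set of values at level $\ell$, and each stage below $\kappa_\ell$, has cardinality less than $\kappa_\ell$. An expression therefore has fewer than $\kappa_\ell$ components, and $\mathcal U_\ell$ and $\mathcal P_\ell$ stabilize at $\kappa_\ell$.

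At inductive codes the claims hold by definition.

At negative codes we use the unit law for earlier codes, four times over. It shows that the values among the entries of $\nu\cdot\mathsf{snd}$ have the right code. It shows that the first two clauses defining $\nu\cdot\mathsf{out}$ agree on their overlap. It shows that ${\uparrow}\nu$ satisfies the endpoint or glue equations. Finally, if $\nu$ is not proper then no $\nu\cdot e$ is proper, so ${\uparrow}\nu=\nu(\mathrm{id})$ by $\eta$.

The definitions are natural in the code and in $\nu$. Where $\mathbf G$ collapses, naturality is the equation $\mathbf p(\sigma)={\uparrow}(\nu\sigma)$.

At opaque codes, naturality is immediate. If $\mu(\mathrm{id})=\mathbf y$ is a value, then $({\uparrow}\mu)(\sigma)$ is $\mathbf y\sigma$ on $S$ and ${\downarrow}(\mathbf y\sigma)$ off $S$. In both cases this is $\mathbf y(\sigma)$. The last claim holds because $\mathrm{id}\notin S$. ∎

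## 5. KTT in computability structures

It remains to interpret the operators listed in (N2). We call a tuple $\mathbf d$ for such an operator $o$ *stuck* if $o({\downarrow}\mathbf d)$ is a neutral form. An uncollapsed $\mathsf{hcom}$ at a quotient is interpreted by the formal expression, and we count this as its computation rule.

### 5.1. Recursion on tuples

**Lemma 5.1.** *A tuple that is neither stuck nor collapsed matches exactly one computation rule, with the matched constructors uncollapsed.*

*Proof.* An element of an inductive presheaf reifies to a neutral form iff it is of the form $\mathsf{ne}(\nu)$. Comparing (N2) with Section 2 therefore settles all cases but two.

The first is $\mathsf{hcom}$ at $\mathbb N$, $\mathsf U_\ell$ or $\mathsf{Id}$. No branch is neutral, and the constructors of these types never collapse. By Lemma 3.2(2), every member of the family $\mathbf u$ is headed by a constructor. A member at which $i=r$ is true is a restriction of the cap. A member at which $\varphi$ is true is a restriction of a line in the family, and the $r$-end of that line is a restriction of the cap. So all members have the same head $c$ as the cap.

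Formal expressions determine their arguments, so $\mathbf u=c(\mathbf v)$ for a unique compatible family $\mathbf v$. In the case of $\mathsf{Id}$, the family of formulas in $\mathbf v$ is the restriction of one formula $\psi$, namely the disjunction of the faces at which it is true. The right side of the rule does not depend on how the family is extended.

The second case is $\mathsf K$ at $\mathbb N$ or $\mathsf U_\ell$. The loop is an expression $c(\mathbf q)$ at $(w,i)$. Its ends are equal, so the ends of $\mathbf q$ are equal, and the tuple matches (2). ∎

A term built from interpreted operators can be evaluated at values for its variables. The result is natural and lies over the term itself. We evaluate right sides of rules in this way.

**Lemma 5.2** (Recursion). *Let $O$ be a set of operators whose rules mention only $O$ and operators already interpreted. Suppose that their tuples have ranks in a well-order, that restriction does not increase rank, and that the following hold.*

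- *(a) Every restriction of a tuple that is not stuck is either not stuck or of smaller rank.*
- *(b) The right side of the rule matching a tuple calls $O$ only at smaller rank. It is well formed given the boundary equations for those calls and the rules of the operators already interpreted.*
- *(c) Given the same equations, the right side equals the boundary value when the tuple collapses. When a matched constructor collapses, it equals the result of the operator on the collapsed argument.*

*Then $O$ has a natural interpretation that lies over the syntax and satisfies all its rules. Moreover, for every stuck tuple, $o(\mathbf d)={\uparrow}\nu$ with $\nu(\mathrm{id})=o({\downarrow}\mathbf d)$.*

*Proof.* We use induction on the rank $\rho$. Let $D$ consist of the tuples of rank below $\rho$, together with those of rank $\rho$ that are not stuck. By (a), $D$ is closed under restriction.

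On a new tuple of $D$, define $o$ to be the boundary value if the tuple is collapsed. Otherwise use the right side of the rule given by Lemma 5.1, which makes sense by (b). This lies over $o(|\mathbf d|)$ because the rule holds in the syntax.

Restricting a right side gives the same right side at the restricted arguments. If nothing collapses, this is the value of $o$ there, by definition or by the induction hypothesis. If something collapses, it is the value of $o$ there by (c). Hence $o$ is natural on $D$.

For a stuck tuple $\mathbf d$ of rank $\rho$, define
$$\nu(\sigma):=\begin{cases}o(\mathbf d\sigma)&\text{if }\mathbf d\sigma\in D,\\ o({\downarrow}(\mathbf d\sigma))&\text{otherwise.}\end{cases}$$
In the second case $\mathbf d\sigma$ is stuck, so the entry is a neutral form. Thus $\nu$ is a stabilized neutral at the code of the result type, and we put $o(\mathbf d):={\uparrow}\nu$. Then $o(\mathbf d)\sigma={\uparrow}(\nu\sigma)$. This equals $o(\mathbf d\sigma)$ by the unit law if $\mathbf d\sigma\in D$, and by definition otherwise.

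Boundary equations and uncollapsed instances of computation rules hold by construction. Collapsed instances hold by (c). ∎

### 5.2. The operators

We apply Lemma 5.2 four times. Rules (1) and (2) are read in the expanded form of Remark 2.8. Their original forms follow once the rules for $\Pi$ and $\Sigma$ hold.

Condition (a) holds each time for the same reason. A collapsed tuple remains collapsed. A matched constructor persists under restriction unless it is $\mathsf{glue}$, $\mathsf{sq}$, $\mathsf{eq}$ or a formal $\mathsf{hcom}$. Of these, $\mathsf{eq}$ collapses to a constructor, and the others collapse to elements of smaller stage, which lowers the ranks chosen below.

**Construction 5.3** ($\mathsf{coe}$, $\mathsf{hcom}$ and $\mathsf{adj}$). Rank a tuple by $(\ell,\xi,\zeta)$, ordered lexicographically.

- $\ell$ and $\xi$ are the level and stage of its code. For $\mathsf{coe}$ this is a code at $(w,i)$. For $\mathsf{adj}$ we use the element of $\mathcal P_\ell$.
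- $\zeta$ is the stage of the coerced element for $\mathsf{coe}$ along $\mathsf Q$, and the stage of the cap for $\mathsf{hcom}$ at $\mathbb N$ or a universe. Otherwise it is $0$.

A restriction that preserves $\xi$ preserves the head of the code, so restriction does not increase rank. We check (b).

- The rules for $\Pi$, $\Sigma$, $\mathsf{Path}$ and $\mathsf{Id}$ call the operations only at components of the code. For $\mathsf{Id}$ we count the corresponding path code as a component. These have smaller level or stage. This includes lines such as $i.\mathbf B(\tilde x\,i)$, which are values of the function $\mathbf B$.
- Coercion along $\mathsf Q$ calls coercion at components of the code, and calls itself on elements of smaller stage.
- Adjustment at $\mathbf G$ calls $\mathsf{hcom}$ at $\mathbf A$ and adjustment at $\mathbf P$. Both have smaller stage than $\mathbf G$.
- Composition at $\mathsf{Prf}\,\mathbf P$ calls adjustment at $\mathbf P$. Coercion along $\mathsf{Prf}\,\mathbf G$ calls operations at $\mathbf A$, at $\mathsf{Prf}\,\mathbf P$ and at $\mathbf G_s$. All have smaller stage than the code in question.
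- Composition at $\Omega_{\ell-1}$ calls only operations of level $\ell-1$.
- Composition at $\mathbb N$ calls itself with a cap of smaller stage.
- Composition at $\mathsf U_{\ell-1}$ calls operations of smaller level, calls itself with caps of smaller stage, and calls composition at $\Omega_{\ell-1}$. The codes $\mathsf U_{\ell-1}$ and $\Omega_{\ell-1}$ both have stage $1$, and the last call has $\zeta=0$.

The typing of each right side in Specification 2.4 uses only boundary equations and $\beta\eta$.

For (c), suppose first that the tuple collapses. In the rules for $\Pi$, $\Sigma$, $\mathsf{Path}$, $\mathsf{Id}$ and $\mathsf Q$, and in (1), the inner calls reduce to their boundary values. The result follows by $\eta$ or by reassembling the constructor. For $\Omega$, for $\mathsf{hcom}$ at $\mathsf{Prf}$, and for $\mathsf{coe}$ along $\mathsf{Prf}$, the outermost $\mathsf{glue}$ or $\mathsf{adj}$ has the required boundary. For $\mathsf{adj}_G$ under $\psi$, the right side is $\mathsf{in}(\mathsf{out}\,y;\varphi\mapsto y)=y$.

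Suppose next that a matched constructor collapses. For $\mathsf{adj}_G$ under $\varphi$, the right side is $\mathsf{adj}_P(x;\psi\mapsto y)$. A line $\mathbf G$ collapses exactly when $\forall i.\varphi$ is true, and the right side is then coercion along $\mathsf{Prf}\,\mathbf P$. Finally, the boundary of each right side for $T$ is $T$ applied to the boundary of the matched constructor. For $\mathsf{eq}$ at $t=0$, for example, both are $[\tilde a\,s]$.

**Construction 5.4** ($\mathsf{ind}_{\mathbb N}$ and $\mathsf J$). Rank a tuple by the stage of its scrutinee. The only recursive call is on a predecessor, and nothing collapses.

**Construction 5.5** ($\mathsf K$). Rank a tuple by $(\ell,\xi,\zeta)$. Here $\ell$ and $\xi$ are as before, and $\zeta$ is the stage of the base point at $\mathbb N$ or a universe, and $0$ otherwise.

The terms of Lemma 2.6 use only operators already interpreted. The rules for $\Pi$, $\Sigma$, $\mathsf{Path}$ and $\mathsf{Id}$ call $\mathsf K$ at components of the code. Those for $\mathsf Q$, $\mathsf{Prf}$ and $\Omega$ do not call it at all. Rule (2) calls $\mathsf K$ at smaller levels, at $\Omega_{\ell-1}$, and at the same type with base points of smaller stage. The loops passed to these calls may have any stage, since the rank ignores them. Nothing collapses, so (c) is vacuous.

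**Construction 5.6** ($\mathsf{ind}_{\mathsf Q}$). Rank a tuple by the stage of its scrutinee. The operations $\mathsf{com}$ and $\mathsf{fill}$ are now interpreted at every code, and the recursive calls are on arguments of the constructor. Condition (c) consists of the boundary equations for $l$, $\mathsf{com}$ and $\mathsf{fill}$.

### 5.3. The gluing model

**Construction 5.7.** A glued context is a syntactic context $\Gamma$ together with a presheaf $\Gamma^*$ mapping to the presheaf of substitutions $w\to\Gamma$. Glued substitutions are commuting pairs. A glued type is a type $A$ in $\Gamma$ together with a natural map $A^*:\Gamma^*\to\mathcal U_\ell$ lying over $A$. A glued term is a term $a$ together with a natural section $a^*$ of $\mathrm{El}\circ A^*$ lying over $a$. Dimensions, formulas and truth are those of the syntax.

Extension by a type pairs an element of $\Gamma^*$ with a value. Extension by $\mathbb I$ pairs it with a dimension. Extension by $\varphi$ takes the subpresheaf on which $\varphi$ is true. Splits are interpreted by cases, using Lemma 3.2(1).

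At each element of $\Gamma^*$, the glued arguments of an operator give a tuple. We interpret the operator pointwise by the operation constructed above. All its equations hold pointwise.

The projection from this model to the syntax preserves all structure strictly. By initiality it has a section, which we write $(-)^*$.

## 6. Normalization for KTT

For a world $w$, let $\gamma_w\in w^*(w)$ consist of the generic values of its variables. For a term $a$ in $w$, put $[\![a]\!]:=a^*(\gamma_w)$. This value depends only on the class of $a$, and it lies over $a$.

Reflection is natural, and morphisms of worlds send variables to variables. By induction on the length of $w$, it follows that $\gamma_w\sigma=\sigma^*(\gamma_v)$ for $\sigma:v\to w$. Hence
$$[\![a]\!]\sigma=[\![a\sigma]\!].\tag{3}$$

**Lemma 6.1.** *If $t$ is a normal form or normal argument, then ${\downarrow}[\![t]\!]=t$. If $n$ is a neutral form, then $[\![n]\!]={\uparrow}\nu$ for some $\nu$ with $\nu(\mathrm{id})=n$.*

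*Proof.* We use induction on Definition 3.3.

*Arguments.* Dimensions and formulas have unique normal presentations by Lemma 3.2. Evaluating a binder at a generic value gives the value of its body in the extended world. Restricting a split to a face gives the value of that branch, by (3). In both cases the induction hypothesis applies.

*Normal forms.* For an uncollapsed introduction form,
$${\downarrow}[\![o(\vec t\,)]\!]=o({\downarrow}[\![\vec t\,]\!])=o(\vec t\,).$$
For a neutral form of positive type, the code of the type is inductive or opaque. If the type is $n'$ or $\mathsf{Prf}\,n'$, this follows from the induction hypothesis for $n'$. Now apply Lemma 4.6.

*Neutral forms.* Variables satisfy the claim by definition. For an (N1) form $e(n)$, write $[\![n]\!]={\uparrow}\nu$. The definition of reflection, together with its naturality, gives $[\![e(n)]\!]={\uparrow}(\nu\cdot e)$. The entry of $\nu\cdot e$ at the identity is $e(n)$, because the other arguments reify to themselves.

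For an (N2) form $o(\vec t\,)$, we have ${\downarrow}[\![\vec t\,]\!]=\vec t$. So the tuple $[\![\vec t\,]\!]$ is stuck, and Lemma 5.2 gives the claim. ∎

**Theorem 6.2** (Normalization). *Every term or type in a world is judgmentally equal to exactly one normal form.*

*Proof.* The normal form ${\downarrow}[\![a]\!]$ is equal to $a$. If $t\equiv a$ is normal, then $t={\downarrow}[\![t]\!]={\downarrow}[\![a]\!]$. ∎

**Theorem 6.3** (Canonicity). *Every closed term of type $\mathbb N$ is judgmentally equal to exactly one numeral. There is no closed term of type $\mathsf{Path}(\mathbb N,0,1)$ or $\mathsf{Id}(\mathbb N,0,1)$.*

*Proof.* By Lemma 3.4, in a world without term variables every value of $\mathbb N$ is a numeral. Distinct numerals are distinct normal forms. A closed path in $\mathbb N$ is a numeral in the world $(i)$, so its ends agree. ∎

**Theorem 6.4** (Decidability). *Judgmental equality and type checking are decidable in every context.*

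*Proof.* By Lemma 3.2(4), it suffices to decide equality in worlds. Derivable judgments and normal forms are recursively enumerable. Given two terms, search for a normal form equal to each, and compare the results. This terminates and is correct by Theorem 6.2. The same use of search appears in [SA21].

To check a fully annotated term against a type, use recursion on the term. For an operator, check each argument against the sort determined by the earlier ones, decide the equational premises, and compare the result type with the given type. For a split, decide its disjunction, check its branches, and compare them on the overlap. Every typing derivation ends with one such rule followed by conversions, so the procedure is complete. ∎

## 7. Extensional semantics of KTT

Let ITT be intensional type theory with $\Pi$, $\Sigma$, identity types, a non-cumulative hierarchy of universes, and axioms of function extensionality and UIP. Let $\mathcal S$ be the following signature of constants, with every law stated as an identification.

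- The $\eta$ law for pairs.
- The type $\mathbb N$, its constructors, and its eliminator into each universe, with the computation laws.
- Quotients $\mathsf Q(A,R)$, with $[-]$ identifying related elements, and a dependent eliminator into each universe, with its computation law.
- Types $\Omega_\ell:\mathsf U_{\ell+1}$ with $\mathsf{Prf}:\Omega_\ell\to\mathsf U_\ell$. Each $\mathsf{Prf}\,P$ is a proposition. Each proposition $A:\mathsf U_\ell$ has a code with $\mathsf{Prf}\ulcorner A\urcorner\leftrightarrow A$. Codes with equivalent decodings are identified.

By Section 2, KTT interprets $\mathrm{ITT}+\mathcal S$. Let $\mathrm{ETT}^+$ be $\mathrm{ITT}+\mathcal S$ with equality reflection. It has the standard model in sets, with $\mathsf U_\ell=V_{\kappa_\ell}$ and $\Omega_\ell$ the power set of a singleton.

**Theorem 7.1** (Soundness). *Every model of $\mathrm{ETT}^+$ interprets the types and terms of KTT in contexts without dimensions or formulas. The interpretation sends $\mathsf{Path}$ and $\mathsf{Id}$ to the identity type and preserves the other type formers.*

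*Proof.* Let $\mathcal C$ be the category of contexts of the model, and let $\square$ be the Cartesian cube category. Consider the functor $\Delta:\mathrm{Psh}(\mathcal C)\to\mathrm{Psh}(\mathcal C\times\square)$ that makes a presheaf constant in the cube. It is fully faithful and preserves finite limits. It preserves dependent products because representable cubical sets are connected. It therefore carries the presheaves of types and terms, with all their structure, to a model of $\mathrm{ETT}^+$ internal to $\mathrm{Psh}(\mathcal C\times\square)$.

Interpret $\mathbb I$ by the representable interval and formulas by the subobject classifier. Exponentiation by $\mathbb I$ adds a fresh dimension, which validates the rules for $\forall$. It also shows that $\Delta X\to(\Delta X)^{\mathbb I}$ is invertible. So, internally, every line of types or terms is constant.

The identity type therefore satisfies the rules of $\mathsf{Path}$. Interpret the remaining operators as follows.

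- $\mathsf{coe}$ is the identity, $\mathsf{hcom}$ returns its cap, and $\mathsf{adj}$ returns its total argument.
- $\mathsf K$ is reflexivity, $\langle p,\psi\rangle$ is $p$, and $\mathsf J$ returns $d$.
- $\mathsf{glue}(A,h;\ldots)$ is $\ulcorner A\urcorner$, with $\mathsf{in}$ and $\mathsf{out}$ the two implications.
- $\mathsf{eq}(a,b,e,t)$ is $[a]$, and $\mathsf{sq}(x,k.p,t,t')$ is $x$.
- $\mathsf{ind}_{\mathsf Q}$ is the given eliminator, which applies because the lines $l$ are constant.

The boundary constraint of $\mathsf{glue}$ and the rule for composition in $\Omega$ hold by propositional extensionality. Equations between elements of propositions hold by reflection. All other boundary and computation rules follow from the constancy of lines and the $\beta\eta$ laws.

A context without dimensions or formulas is interpreted by $\Delta$ of a representable. By full faithfulness, its types and terms come from the original model. ∎

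In particular, KTT does not prove that its type constructors are injective. In sets, the function types $\mathbb N\to\emptyset$ and $\{\emptyset\}\to\emptyset$ are equal, although their domains are not.

For the converse we use the conservativity theorem of Hofmann [Hof95], in the version with universes due to Winterhalter, Sozeau and Tabareau [WST19]: *a closed type of ITT that is inhabited after adding equality reflection is already inhabited in ITT.*

**Theorem 7.2** (Conservativity). *A closed type of $\mathrm{ITT}+\mathcal S$ is inhabited in KTT iff it is inhabited in $\mathrm{ETT}^+$.*

*Proof.* A derivation in $\mathrm{ETT}^+$ uses finitely many constants of $\mathcal S$. Abstract over them, apply the cited theorem, and instantiate the constants in KTT.

Conversely, apply Theorem 7.1 to the syntax of $\mathrm{ETT}^+$. The composite interpretation of $\mathrm{ITT}+\mathcal S$ is the inclusion. Indeed, it preserves type formers and constructors, and in $\mathrm{ETT}^+$ eliminators are determined by their computation laws and proofs of propositions are unique. ∎

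## 8. The cost of judgmental UIP

In this section, a *type theory* is any system of typing and equality judgments, on effectively presented terms, that meets two conditions. It is closed under weakening and substitution. It contains Martin-Löf's rules for $\Pi$, $\Sigma$, $\mathbb N$, identity types and a universe, although $\mathsf J$ need only compute propositionally. Nothing is assumed about its other rules. It is *consistent* if $\mathsf{Id}(\mathbb N,0,1)$ has no closed element.

Let $T(e,n)$ be the primitive recursive predicate that $n$ is the least code of a halting computation of machine $e$. Let $U(n)$ be the output of that computation. Representing $T(e,n)$ as an equation in $\mathbb N$, put
$$H(e):=(n:\mathbb N)\times T(e,n).$$
This is provably a weak proposition.

**Lemma 8.1.** *Consider a consistent type theory with canonicity. Suppose that $S(e)$ is a family of strict propositions with $(e:\mathbb N)\to(S(e)\leftrightarrow H(e))$ inhabited. Then judgmental equality is undecidable.*

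*Proof.* Let $f_e:S(e)\to H(e)$ be the given map. For a numeral $e$, put $o_e(x):=U(f_e(x).1)$, and let
$$Z:=\{e\mid x:S(e)\vdash o_e(x)\equiv0:\mathbb N\}.$$

Suppose that machine $e$ halts with output $b$. Then $H(e)$ has a closed element, and so $S(e)$ has a closed element $p$. By canonicity, $f_e(p).1$ is equal to a numeral $n$. The second component proves $T(e,n)$, which is therefore true by consistency. Hence $o_e(p)\equiv b$.

Since $S(e)$ is strict, $x:S(e)\vdash o_e(x)\equiv o_e(p)\equiv b$. If $b=0$, then $e\in Z$. If $b=1$, then $e\notin Z$, since otherwise substituting $p$ for $x$ would give $0\equiv1$.

So $Z$ separates the machines with output $0$ from those with output $1$. These sets are recursively inseparable [Kle52]. ∎

**Theorem 8.2.** *A consistent type theory with canonicity and decidable judgmental equality has none of the following.*

1. *Judgmental UIP, and effective quotients of $\mathbb N$ by equivalence relations valued in weak propositions.*
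2. *Judgmental UIP, and a type of codes for weak propositions that satisfies propositional extensionality.*
3. *Judgmental UIP, and function comprehension for the strict squash of [SAG22, §8.2].*
4. *Strict accessibility predicates that eliminate into arbitrary types.*

*Proof.* In each case we construct $S(e)$ as in Lemma 8.1.

(1) Let $R(m,m')$ be the type of numbers $n$ satisfying the following primitive recursive condition: either $m=m'$ and $n=0$, or $\{m,m'\}=\{2e,2e+1\}$ for some $e$ with $T(e,n)$. At most one $n$ qualifies. So $R$ is provably an equivalence relation valued in weak propositions, and $R(2e,2e+1)\leftrightarrow H(e)$. Take $S(e):=\mathsf{Id}(\mathbb N/R,[2e],[2e+1])$.

(2) Let $S(e)$ be the type of identifications between the code for $H(e)$ and the code for a true proposition.

(3) Let $S(e)$ be the strict squash of $H(e)$. The predicate $T(e,-)$ is a strict functional relation from $S(e)$ to $\mathbb N$. Function comprehension then gives $S(e)\to H(e)$.

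(4) Let $n+1\prec n$ hold when $T(e,n)$ fails, and let $S(e)$ be the accessibility of $0$. Downward induction from the halting code gives $H(e)\to S(e)$. Well-founded recursion gives the converse. ∎

Undecidability was known for the particular unfolding rule for strict accessibility [GCST19]. Part (4) shows that no other rule achieving canonicity can avoid it. The two theories of [FLPTTW26] thus cannot be merged into one that is both decidable and canonical.

## 9. Perspective and outlook

Theorem 8.2 leaves a choice of what to give up. Extensional type theory gives up decidability, axiomatic extensions give up canonicity, and observational type theories give up exactness. KTT gives up judgmental UIP. By Theorem 7.2, this costs no theorems.

### 9.1. Universes and propositions

A proposition $A$ is isomorphic to $\mathsf{Prf}\ulcorner A\urcorner$, but not equal to it. This is as it should be: distinct singletons are distinct elements of a Grothendieck universe. Keeping $\mathsf{Prf}$ as a constructor therefore serves two purposes. It permits the standard semantics, and it makes the recursion in rules (1) and (2) possible.

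### 9.2. What remains

Our types of propositions are predicative. A subobject classifier would require $\Omega$ to be small, and the stages of Section 4 would no longer suffice. We have not treated cumulativity or W-types. Finally, the algorithm of Theorem 6.4 proceeds by search. Section 5 suggests an implementation by normalization by evaluation, whose efficiency remains to be studied.
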